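\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace,tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\balance}{\textsc{Balance}\xspace}
\newcommand{\ranking}{\textsc{Ranking}\xspace}
\newcommand{\bswor}{\textsc{Balance SWOR}\xspace}
\newcommand{\bocs}{\textsc{Balance OCS}\xspace}

\title{Rounding Balance by Sampling Without Replacement:\\ Guarantees and Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Balance SWOR algorithm for Online Bipartite Matching splits each arrival fractionally by water-filling, and then picks one of its unmatched neighbors in proportion to the split.
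Huang, Lee, Lu, and Shu found that it does better than Ranking in experiments, and proved that it is $0.513$-competitive.
Their work left open whether this simple rounding rule attains the optimal ratio $1-\frac1e$.

We show that it does not: its competitive ratio is at most $\frac58$.
We also raise its guarantee to $0.55$, by an analysis that lets individual offline vertices fall behind and bounds their total shortfall.
Finally, we identify the reason for its suboptimality.
If Balance allocates only small amounts to vertices that are not yet full, then the ratio tends to $1-\frac1e$.
All three results are proved by hand.
The exact ratio remains open.
\end{abstract}

\section{Introduction}

Online matching models markets in which requests must be assigned to scarce resources before later requests are known.
Its basic form is the Online Bipartite Matching problem of Karp, Vazirani, and Vazirani~\cite{KVV}.
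One side of a bipartite graph is given, the other side arrives vertex by vertex, and each arrival must be matched at once or lost.

Two classical algorithms achieve the optimal competitive ratio $1-\frac1e$.
\ranking~\cite{KVV} is integral, and relies on one random ordering of the offline vertices.
\balance~\cite{KP} is fractional, and pours each arrival into its least loaded neighbors.
The second approach extends more readily to edge weights and budgets, so much recent work asks how to round it online.
The main tool has been online correlated selection (OCS)~\cite{FHTZ}.
For example, the \bocs algorithm of Gao et al.~\cite{Gao} is $0.593$-competitive.
It samples among the unmatched neighbors after reweighting the fractional allocation by a carefully chosen function of their loads.

Huang, Lee, Lu, and Shu~\cite{HLLS} studied what happens if the reweighting is dropped.
The rounding rule is then plain sampling without replacement (SWOR), and they called the algorithm \bswor.
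In their experiments it did slightly better than both \bocs and \ranking.
They proved a ratio of $0.513$, and suggested that a better analysis should consider the matching as a whole.
To our knowledge, no bound has been obtained since in either direction.
In particular, \bswor could have been an optimal algorithm.

\subsection{Our Contributions}

We narrow the range of the competitive ratio from both sides, and describe a class of instances on which the algorithm is asymptotically optimal.
See Table~\ref{tab:results}.

\begin{table}[htbp]
\centering
\caption{Bounds on the competitive ratio of \bswor. New results are in bold.}
\label{tab:results}
\begin{tabular}{lcc}
\toprule
 & Lower bound & Upper bound\\
\midrule
All instances, previously & $0.513$~\cite{HLLS} & $1-\frac1e\approx0.632$~\cite{KVV}\\
All instances & $\mathbf{0.55}$ & $\mathbf{5/8}$\\
Small allocations & $\mathbf{1-1/e-o(1)}$ & $1-\frac1e$~\cite{KVV}\\
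\bottomrule
\end{tabular}
\end{table}

\paragraph{Amortized Competitive Analysis.}
We prove that \bswor is $0.55$-competitive (Theorem~\ref{thm:lower}).
The earlier analysis bounds the probability that a vertex is unmatched by a function of its load $y$.
For $y\le1$, no such function can be smaller than $e^{-y}$, because a vertex may always compete against a fresh neighbor that takes almost the whole arrival~\cite{Gao,HLLS}.
We observe that these arrivals are also the ones for which the primal-dual analysis of \balance has a surplus.
We therefore keep a separate probability bound for each vertex, let it lag behind a more ambitious curve, and charge the total lag to the surplus.

\paragraph{Suboptimality of Sampling Without Replacement.}
We construct instances on which the ratio of \bswor is at most $\frac58+o(1)$ (Theorem~\ref{thm:upper}).
Hence it is strictly worse than \ranking in the worst case.
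When a fresh vertex competes with many partly loaded ones, it wins more often than its fractional share.
The instance directs this excess to vertices that will be matched anyway, and withdraws the others before they can catch up.

\paragraph{Optimality under Small Allocations.}
Large allocations are the only obstacle.
If \balance never gives more than $\epsilon$ of an arrival to a vertex of load below $1$, then the ratio is $1-\frac1e-o(1)$ as $\epsilon\to0$ (Theorem~\ref{thm:small}).
The bound is uniform in the size of the graph.

\subsection{Other Related Work}

Our first proof builds on the induction over subsets of offline vertices by Gao et al.~\cite{Gao}, which Huang et al.~\cite{HLLS} adapted to \bswor.
We use their application of Jensen's inequality unchanged.
The vertex-specific bounds and the amortization are new.
The primal-dual analysis of \balance is standard~\cite{BJN,DJK}.
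So is the representation of weighted sampling by exponential clocks in Section~\ref{sec:small}.
Huang, Patton, Yang, and Zhao~\cite{HPYZ} recently based a general rounding framework on such clocks.

Buchbinder, Naor, and Wajc~\cite{BNW} and Naor, Srinivasan, and Wajc~\cite{NSW} studied other ways to round fractional matchings online.
For edge weights with free disposal, OCS broke the $\frac12$ barrier~\cite{FHTZ}.
The ratio was subsequently improved in \cite{Gao,BC,HPYZ,FH}, and the latest version of \cite{FH} announces $0.6$.
For Online Stochastic Matching, the other problem considered in \cite{HLLS}, D\"utting, Feldman, and Molina~\cite{DFM} determined the optimal ratio to be $1-e^{1-e}$.

\section{Preliminaries}

\subsection{Online Bipartite Matching}

Let $G=(I,J,E)$ be a bipartite graph.
The offline vertices $J$ are known in advance.
The online vertices $I=\{1,2,\dots\}$ arrive in this order, and we refer to the arrival of $i$ as round $i$.
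Vertex $i$ reveals its neighborhood $J_i$, which we may assume is nonempty, and is then irrevocably matched or left unmatched.
The instance is fixed independently of the algorithm's randomness.
Write $\opt$ for the size of a maximum matching.
An algorithm is $\Gamma$-competitive if its expected matching size is at least $\Gamma\cdot\opt$ on every instance.

\begin{tcolorbox}
\textbf{Balance SWOR}~\cite{HLLS}\\[1ex]
\emph{State:} a level $y_j^i$ for each $j\in J$ after each round $i$, with $y_j^0=0$.\\[1ex]
\emph{In round $i$:}
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item Let $\bar y_i$ be the threshold with $\sum_{j\in J_i}(\bar y_i-y_j^{i-1})^+=1$.
\item Set $x_{ij}=(\bar y_i-y_j^{i-1})^+$ for $j\in J_i$ and $x_{ij}=0$ otherwise. Set $y_j^i=y_j^{i-1}+x_{ij}$.
\item Choose an unmatched $j$ with probability proportional to $x_{ij}$, and match it to $i$.
\end{itemize}
\end{tcolorbox}

We call $\{j:x_{ij}>0\}$ the \emph{support} of round $i$.
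If the whole support is already matched, the algorithm may leave $i$ unmatched, or match it to any other unmatched neighbor.
Our results hold for every such fallback rule.
Note that the levels and allocations are deterministic.
Let $y_j$ be the final level of $j$, and let $U^i$ be the random set of offline vertices that are unmatched after round $i$.

\subsection{The Surplus of Balance}

The next lemma is the usual analysis of \balance, except that it retains a term that is normally discarded.

\begin{lemma}
\label{lem:balance}
For a non-increasing function $m:[0,\infty)\to[0,1]$, define:
\[
b(y)=\int_0^\infty e^{-z}m(y+z)\,dz~,\qquad
\sigma_{ij}=\int_{y_j^{i-1}}^{y_j^i}\big(b(s)-b(y_j^i)\big)\,ds~.
\]
Then $\sigma_{ij}\ge0$, and:
\[
\sum_{j\in J}\int_0^{y_j}m(s)\,ds~\ge~b(0)\cdot\opt+\sum_{i\in I}\sum_{j\in J}\sigma_{ij}~.
\]
\end{lemma}

\begin{proof}
Function $b$ is nonnegative, non-increasing, and absolutely continuous, and $m=b-b'$ almost everywhere.
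Let $\alpha_j=b(0)-b(y_j)\ge0$ and $\beta_i=b(\bar y_i)\ge0$.
Since $y_j^i=\bar y_i$ whenever $x_{ij}>0$, we have:
\[
\int_0^{y_j}m(s)\,ds=\alpha_j+\sum_{i\in I}\big(x_{ij}\beta_i+\sigma_{ij}\big)~.
\]
Summing over $j$ gives $\sum_j\alpha_j+\sum_i\beta_i+\sum_{i,j}\sigma_{ij}$.
Every edge $(i,j)$ has $y_j\ge\bar y_i$, and thus $\alpha_j+\beta_i\ge b(0)$.
The lemma follows by summing this over a maximum matching.
\end{proof}

\section{Amortized Analysis of Balance SWOR}
\label{sec:lower}

This section proves our guarantee for arbitrary instances.

\begin{theorem}
\label{thm:lower}
\bswor is $\Gamma$-competitive for Online Bipartite Matching, where:
\[
\Gamma=\int_0^1\sqrt t\;e^{(t-1)/2}\,dt=e^{-1/2}\sum_{k\ge0}\frac{2^{-k}}{k!\,(k+\frac32)}=0.55044\ldots
\]
\end{theorem}

\subsection{Vertex-Specific Bounds and Their Lags}

\paragraph{Reference Curve.}
Let $\mu(v)=\frac{2v}{1+v}$.
Define $q:[0,\infty)\to(0,1]$ by $q(0)=1$ and $q'=-\mu(q)$.
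Equivalently:
\[
y=\tfrac12\big(1-q(y)-\ln q(y)\big)~.
\]
We will apply Lemma~\ref{lem:balance} with $m=-q'=\mu(q)$, which is non-increasing and at most $1$.
The substitution $t=q(z)$ shows that $b(0)=\Gamma$.

\paragraph{Probability Bounds.}
We next define deterministic numbers $u_j^i$, which are used only in the analysis.
Let $u_j^0=1$.
In round $i$, let $R_i=\sum_kx_{ik}u_k^{i-1}$, and set:
\begin{equation}
\label{eqn:update}
\hat u_j^i=u_j^{i-1}\Big(1-\frac{x_{ij}u_j^{i-1}}{R_i}\Big)\exp\Big(-\frac{2x_{ij}(1-u_j^{i-1})}{1+R_i}\Big)~,\qquad
u_j^i=\max\big\{\hat u_j^i,\;q(y_j^i)\big\}~.
\end{equation}
By induction, $0<q(y_j^i)\le u_j^i\le1$.
Further, $u_j^i=u_j^{i-1}$ if $x_{ij}=0$.
We call $u_j^i-q(y_j^i)$ the \emph{lag} of vertex $j$.

The analysis has three ingredients.
The first one states that these numbers are valid bounds.

\begin{lemma}
\label{lem:product}
For any round $i$ and any $S\subseteq J$, we have $\Pr[S\subseteq U^i]\le\prod_{j\in S}u_j^i$.
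\end{lemma}

The other two concern one round $i$ and one vertex $j$ in its support.
For these we abbreviate:
\begin{equation}
\label{eqn:short}
x=x_{ij}~,\quad u=u_j^{i-1}~,\quad p=q(y_j^{i-1})~,\quad Q=q(\bar y_i)~,\quad R=R_i~,\quad\theta=\tfrac2{13}~.
\end{equation}
The lag of $j$ is $u-p$ before the round and $u_j^i-Q$ after it.
Every vertex $k$ in the support has $u_k^{i-1}\ge Q$, so $R\ge Q$.

\begin{lemma}
\label{lem:lag}
We have:
\[
u_j^i-Q~\le~(1-\theta x)(u-p)+\theta x\,(R-Q)\,\frac{1-u}{1-R}~,
\]
where the last term is read as $0$ if $R=1$.
\end{lemma}

\begin{lemma}
\label{lem:surplus}
We have $\sigma_{ij}\ge\theta x\,(p-Q)$.
\end{lemma}

We prove the three lemmas after deriving the theorem from them.

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a round $i$.
Let $x_j$, $u_j$, and $p_j$ be the quantities in Eqn.~\eqref{eqn:short} for vertex $j$, and let all sums range over the support.
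We have:
\[
\sum_jx_j(1-u_j)=1-R~,\qquad\sum_jx_j(u_j-Q)=R-Q~.
\]
By Lemmas~\ref{lem:lag} and~\ref{lem:surplus}, the total lag increases in this round by at most:
\[
\theta(R-Q)-\theta\sum_jx_j(u_j-p_j)=\theta\sum_jx_j(p_j-Q)\le\sum_j\sigma_{ij}~.
\]
All lags are initially zero, so the final total lag is at most $\sum_{i,j}\sigma_{ij}$.
Apply Lemma~\ref{lem:product} to singletons after the last round.
The expected size of the matching is then at least:
\[
\sum_{j\in J}\big(1-q(y_j)\big)-\sum_{i,j}\sigma_{ij}
=\sum_{j\in J}\int_0^{y_j}m(s)\,ds-\sum_{i,j}\sigma_{ij}~.
\]
This is at least $\Gamma\cdot\opt$ by Lemma~\ref{lem:balance}.
\qed

\subsection{Proof of Lemma~\ref{lem:product}}

We use induction on $i$, and the case $i=0$ is trivial.
Write $x_j=x_{ij}$, $u_j=u_j^{i-1}$, and $R=R_i$.
Let $s=\sum_{j\in S}x_j$.
If $s=0$, the claim follows from the inductive hypothesis and $U^i\subseteq U^{i-1}$.

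Suppose that $s>0$.
If $S\subseteq U^{i-1}$, then the fallback rule is not used, and $S$ survives the round with probability $\frac Z{s+Z}$, where $Z=\sum_{k\in U^{i-1}\setminus S}x_k$.
Let:
\[
M=\Pr[S\subseteq U^{i-1}]~,\qquad N=\sum_{k\notin S}x_k\,\Pr\big[S\cup\{k\}\subseteq U^{i-1}\big]~.
\]
We may assume $M>0$.
As in \cite{Gao,HLLS}, Jensen's inequality gives $\Pr[S\subseteq U^i]\le\frac{MN}{sM+N}$.
This bound is non-decreasing in both $M$ and $N$.
Define $a=\sum_{j\in S}x_ju_j$ and $d=\sum_{j\in S}x_j(1-u_j)$, so that $s=a+d$.
The inductive hypothesis gives $M\le\prod_{j\in S}u_j$ and $N\le(R-a)\prod_{j\in S}u_j$.
Hence:
\[
\Pr[S\subseteq U^i]\le\Big(1-\frac aR\Big)\cdot\frac R{R+d}\cdot\prod_{j\in S}u_j~.
\]
The first factor is at most $\prod_{j\in S}(1-x_ju_j/R)$.
For the second factor, $d\le1-R$ implies:
\[
\ln\Big(1+\frac dR\Big)\ge\frac{2d}{2R+d}\ge\frac{2d}{1+R}~.
\]
By Eqn.~\eqref{eqn:update}, the probability is therefore at most $\prod_{j\in S}\hat u_j^i\le\prod_{j\in S}u_j^i$.
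\qed

\subsection{Proof of Lemma~\ref{lem:lag}}

The right-hand side is nonnegative, so it suffices to bound $\hat u_j^i-Q$.
We may assume $xu<R$, since otherwise $\hat u_j^i=0$.
For $0\le s\le x$, let $v(s)$ solve $v'=-\mu(v)$ with $v(0)=u$.
Further let:
\[
V(s)=u\Big(1-\frac{su}R\Big)\exp\Big(-\frac{2s(1-u)}{1+R}\Big)~,
\]
so that $V(0)=u$ and $V(x)=\hat u_j^i$.
We will bound $v(x)-Q$ and $V(x)-v(x)$ by the two terms in the lemma.

\paragraph{Old Lag Contracts.}
The solution of $v'=-\mu(v)$ that starts from $p\le u$ reaches $Q$ at time $x$.
Thus $v(s)\ge Q$ for all $s\le x$.
Since $\mu'\ge\frac12$ on $[0,1]$ and $x\le1$, we also have:
\[
v(x)-Q\le e^{-x/2}(u-p)\le(1-\theta x)(u-p)~.
\]

\paragraph{New Lag Is Small.}
Since $V(0)=v(0)$, it suffices to show that at any time $s$ with $V(s)\ge v(s)$:
\begin{equation}
\label{eqn:goal}
V'(s)-v'(s)\le\theta\,(R-Q)\,\frac{1-u}{1-R}~.
\end{equation}
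Fix such a time, and write $v=v(s)\le u$.
By the convexity of $z\mapsto1/z$, applied with weights $u$ and $1-u$:
\[
-\frac{V'}V=\frac u{R-su}+\frac{2(1-u)}{1+R}\ge\frac2{2u(R-su)+(1-u)(1+R)}=\frac2{1+v+w}~,
\]
where $w=(1-v)-(1+u)(1-R)-2su^2$.
Using $V\ge v$, we get:
\begin{equation}
\label{eqn:drift}
V'-v'\le\frac{2v}{1+v}-\frac{2v}{1+v+w}\le\frac{2v\,w^+}{(1+v)^2}~.
\end{equation}
If $w\le0$, then Eqn.~\eqref{eqn:goal} holds.
Suppose from now on that $w>0$.

We have $u-v\le s\,\mu(u)$, and thus $2su^2\ge u(1+u)(u-v)\ge u(u-v)$.
Let $W=(1-u)(1+u-v)$, which equals $(1-v)-u(u-v)$.
Then:
\[
w\le W-(1+u)(1-R)~,\qquad W\le1-v~.
\]
In particular $W>0$, so $u<1$ and hence $R<1$.
We can therefore write $(1+u)(1-R)=(1-t)W$ for some $0<t<1$.
This gives:
\[
w\le tW~,\qquad R-v=(1-v)-(1-R)\ge W-\frac{(1-t)W}{1+u}=\frac{u+t}{1-t}\,(1-R)~.
\]
Combining these with Eqn.~\eqref{eqn:drift}:
\[
V'-v'\le(R-v)\,\frac{1-u}{1-R}\cdot\frac{2v(1+u-v)}{(1+v)^2}\cdot\frac{t(1-t)}{u+t}~.
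\]
Since $R-v\le R-Q$, it remains to bound the product of the last two factors by $\theta=\frac2{13}$.
This follows from the two inequalities:
\begin{align}
u+t&\ge(1+4.8u)\,t(1-t)~,\label{eqn:poly1}\\
(1+v)^2(1+4.8u)&\ge13\,v(1+u-v)~.\label{eqn:poly2}
\end{align}
Both are affine in $u$, so we only need to check the endpoints.
In Eqn.~\eqref{eqn:poly1}, the two sides differ by $t^2$ at $u=0$, and by $1-4.8t+5.8t^2$ at $u=1$.
In Eqn.~\eqref{eqn:poly2}, they differ by $(1-6.2v+10.6v^2)+4.8v^3$ at $u=v$, and by $5.8-14.4v+18.8v^2$ at $u=1$.
The three quadratics with nonzero constant term have negative discriminants, so all four differences are nonnegative.
\qed

\subsection{Proof of Lemma~\ref{lem:surplus}}

From $m=\mu(q)$ and $q'=-m$, we get $(\ln m)'=-2/(1+q)^2$.
This derivative is decreasing and is at least $-2$.

Because it is decreasing and $m(0)=1$, we have $m(y+z)\le m(y)\,m(z)$.
Hence $b\le\Gamma m$, and $-b'=m-b\ge(1-\Gamma)\,m$.
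Write $y=y_j^{i-1}$.
Exchanging the order of integration:
\[
\sigma_{ij}=\int_0^xr\,\big(-b'(y+r)\big)\,dr\ge(1-\Gamma)\,x^2\int_0^1t\,m(y+xt)\,dt~.
\]

Because the derivative is at least $-2$ and $x\le1$, the ratio $m(y+xt)/e^{-2t}$ is non-decreasing in $t$.
So the density on $[0,1]$ proportional to $m(y+xt)$ has mean at least that of the density proportional to $e^{-2t}$, which is $\frac12-\frac1{e^2-1}>0.3434$.
Finally, $x\int_0^1m(y+xt)\,dt=p-Q$.
We conclude that:
\[
\sigma_{ij}\ge0.4495\cdot0.3434\cdot x\,(p-Q)\ge\tfrac2{13}\,x\,(p-Q)~.
\tag*{\qed}
\]

\section{Balance SWOR Is Not Optimal}
\label{sec:upper}

This section gives an upper bound on the competitive ratio that is below $1-\frac1e$.

\begin{theorem}
\label{thm:upper}
The competitive ratio of \bswor for Online Bipartite Matching is at most $\frac58$.
\end{theorem}

\subsection{The Instance}

Let $n$ be a large multiple of $3$.
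Asymptotic notation refers to $n\to\infty$.
The offline side consists of a set $A$ of $\frac53n$ vertices and a set $B$ of $n$ vertices.
We name $\frac23n$ of the vertices in $B$ as $b_1,b_2,\dots,b_{2n/3}$.

Initially all vertices of $A$ are \emph{active}.
The active vertices always share a common level, denoted by $\ell$.
We use three operations, each of which deactivates the active vertex of smallest index.
\begin{itemize}[itemsep=2pt]
\item \emph{Mixed round with $b_k$:} an online vertex arrives that is adjacent to $b_k$ and to all active vertices. The vertex deactivated afterwards is its \emph{partner}.
\item \emph{Plain round:} an online vertex arrives that is adjacent to all active vertices. Again, the vertex deactivated afterwards is its partner.
\item \emph{Reservation:} nothing arrives, and the deactivated vertex is \emph{reserved} for later.
\end{itemize}

\begin{tcolorbox}
\textbf{Hard Instance}
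\begin{enumerate}[label=\emph{Stage \arabic*.},leftmargin=*,itemsep=2pt,topsep=4pt]
\item For $k=1,\dots,\frac23n$: perform a mixed round with $b_k$. Then perform a plain round if $\ell<\frac kn$, and a reservation otherwise.
\item While some vertex is active: perform a reservation if this stage has so far had fewer than $n(\ell-\frac23)$ of them, and a plain round otherwise.
\item Let $N$ be the number of reserved vertices. For $r=1,\dots,N-C$: an online vertex arrives that is adjacent to all of $B$ and to the $(r+C)$-th reserved vertex, which is its partner.
\item For each vertex of $B$, an online vertex arrives that is adjacent to it alone.
\end{enumerate}
\end{tcolorbox}

The constant $C$ is fixed in Lemma~\ref{lem:levels}.
The construction depends only on the levels, so the instance is deterministic.
To describe the levels, define:
\[
K(y)=\int_0^y\min\big\{\tfrac13+s,\,1\big\}\,ds~,\qquad K^*=K\big(\tfrac23\big)+\ln\tfrac43=\tfrac49+\ln\tfrac43~.
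\]

\begin{lemma}
\label{lem:levels}
For a suitable absolute constant $C$, the following hold.
\begin{enumerate}[itemsep=0pt]
\item The mixed round with $b_k$ has threshold $\frac kn+O(\frac1n)$.
\item The number of reserved vertices is $N\ge K^*n-o(n)$.
\item The $r$-th round of Stage 3 has support contained in $B$, and its threshold $z_r$ satisfies $nK(z_r)=r+O(1)$.
\end{enumerate}
\end{lemma}

The next lemma captures the bias of the sampling rule.
A lossless rounding would leave $b_k$ unmatched with probability about $1-s$, where $s=\frac kn$.
Under \bswor, this probability is at most about:
\[
\phi(s)=\frac{1-s}{1+s(e^s-1)}\le1-s~.
\]

\begin{lemma}
\label{lem:bias}
With probability $1-o(1)$, the following holds for all $k$ simultaneously.
The number of vertices among $b_k,\dots,b_{2n/3}$ that are unmatched after Stage 2 is at most $n\int_{k/n}^{2/3}\phi(s)\,ds+o(n)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}

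Matching the online vertices of Stages 1--3 to their partners, and those of Stage 4 to $B$, shows that $\opt\ge\frac83n-C$.
At most $\frac53n$ online vertices arrive before Stage 4.
We will show that all of $B$ is matched before Stage 4 whenever the event in Lemma~\ref{lem:bias} holds and $n$ is large.
The expected size of the algorithm's matching is then at most $\frac53n+o(n)$, which proves the theorem.

Call a round of Stage 3 \emph{stuck} if its whole support is already matched when it begins.
By Lemma~\ref{lem:levels}, every other round of Stage 3 matches a vertex of $B$.

\paragraph{Some Round Is Stuck.}
At the start of Stage 3, at most $\big(\frac13+\int_0^{2/3}\phi\big)n+o(n)$ vertices of $B$ are unmatched.
The stage has at least $K^*n-o(n)$ rounds.
It therefore suffices to verify that:
\begin{equation}
\label{eqn:integral}
\int_0^{2/3}\phi(s)\,ds<K^*-\tfrac13=\tfrac19+\ln\tfrac43=0.3987\ldots
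\end{equation}
For $0\le s\le\frac23$, we have $(1+s^2)(1+s^2+\frac12s^3)\le1+3s^2$.
Hence:
\[
\phi(s)\le\frac{1-s}{1+s^2+\frac12s^3}\le\frac{1-s}{1+s^2}-\frac{g(s)}{1+3s^2}~,\qquad\text{where }g(s)=\tfrac12(1-s)s^3~.
\]
The first term integrates to $\arctan\frac23-\frac12\ln\frac{13}9<0.4042$.
By the Cauchy--Schwarz inequality, the second term integrates to at least:
\[
\frac{\big(\int_0^{2/3}g(s)\,ds\big)^2}{\int_0^{2/3}(1+3s^2)\,g(s)\,ds}>\frac{0.0115^2}{0.021}>0.006~.
\]
So the integral in Eqn.~\eqref{eqn:integral} is less than $0.3982$, as required.

\paragraph{Nothing Is Left after the Last Stuck Round.}
Let $z$ be the threshold of the last stuck round.
Its support contains every vertex of $B$ whose level after Stage 2 is below $z$, so all these vertices are matched.
Suppose that some vertex of $B$ is still unmatched at that time.
Then $z\le\frac23+O(\frac1n)$, and the number of such vertices is at most:
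\[
n\int_z^{2/3}(1-s)\,ds+o(n)~.
\]
On the other hand, the number of remaining rounds in Stage 3 is at least:
\[
n\big(K^*-K(z)\big)-o(n)=n\int_z^{2/3}\big(\tfrac13+s\big)\,ds+n\ln\tfrac43-o(n)~.
\]
None of them is stuck, so each matches a new vertex of $B$.
However, $\int_z^{2/3}(\frac23-2s)\,ds=z(z-\frac23)\le o(1)$.
The second count thus exceeds the first for large $n$, which is a contradiction.
\qed

\subsection{Proof of Lemma~\ref{lem:levels}}

\paragraph{Stage 1.}
We claim that $\frac kn\le\ell\le\frac{k+3}n$ after step $k$.
This holds for $k=0$.
At the start of step $k$, there are $v=\frac53n-2(k-1)\ge\frac n3+2$ active vertices.
Let $\ell_0$ be their level.
The mixed round raises it by $\frac{1-\ell_0}{v+1}$, and a plain round would raise it further by $\frac1{v-1}\le\frac3n$.

If a reservation follows, then $\ell\ge\frac kn$ by definition.
Moreover, the increase is at most $\frac1n$, because $\ell_0\ge\frac{k-1}n$ and $v\ge n-(k-1)$.

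If a plain round follows, then $\ell\le\frac{k+3}n$ by definition.
Moreover, the total increase is at least $\frac{2-\ell_0}{v+1}\ge\frac1n$, because $\ell_0<\frac kn$ and $v+1\le2n-k$.
This proves the claim, and with it the first part of the lemma.

Let $y=\frac kn$.
By the claim and summation by parts, the first $k$ steps allocate $n\int_0^y(\frac53-2s)\,ds+O(1)$ to $A$.
The mixed rounds account for $n\int_0^y(1-s)\,ds+O(1)$ of this amount.
So the first $k$ steps contain $n\int_0^y(\frac23-s)\,ds+O(1)$ plain rounds, and hence $nK(y)+O(1)$ reservations.

\paragraph{Stage 2.}
This stage starts with $\frac n3$ active vertices at level $\frac23+O(\frac1n)$.
Fix $\eta>0$, and consider the period in which the number $v$ of active vertices is at least $\eta n$.
Each plain round raises $\ell$ by at most $\frac1{\eta n}$.
The number of reservations in this stage therefore stays within $O(1/\eta)$ of $n(\ell-\frac23)$.
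The number of plain rounds equals the amount allocated, namely $\int v\,d\ell$.
Thus:
\[
v=\tfrac n3-n\big(\ell-\tfrac23\big)-\int v\,d\ell+O(1/\eta)~.
\]
By Gr\"onwall's inequality, $v=\frac43n\,e^{2/3-\ell}-n+O(1/\eta)$.
When $v$ drops to $\eta n$, this stage has made $n\ln\frac4{3(1+\eta)}+O(1/\eta)$ reservations.
Letting $\eta\to0$ proves the second part.

\paragraph{Stage 3.}
By the count for Stage 1 and the rule of Stage 2, the $r$-th reserved vertex has a level $\ell_r$ with $nK(\ell_r)\ge r-O(1)$.
After Stage 2, vertex $b_k$ has level $\frac kn+O(\frac1n)$, and the other $\frac n3$ vertices of $B$ have level $0$.
Raising all of $B$ to level at least $z$ therefore takes an amount $nK(z)+O(1)$.
So if the first $r$ rounds of Stage 3 are allocated within $B$, then $nK(z_r)=r+O(1)$.
For a large enough constant $C$, this implies $z_r\le\ell_{r+C}$.
By induction on $r$, the reserved neighbor is never in the support.
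\qed

\subsection{Proof of Lemma~\ref{lem:bias}}

We can implement each round $i$ as follows.
First draw a vertex $j$ with probability $x_{ij}$, independently of everything else, and match it if it is unmatched.
Otherwise, apply the rule of \bswor with fresh randomness.
This selects each unmatched vertex with the correct probability.

A vertex that has been a first draw is matched from then on.
An active vertex at level $\ell$ has never been a first draw with probability at most $e^{-\ell}$.
Stage 1 has $O(n)$ independent first draws, each affects the number of undrawn active vertices by at most one, and at least $\frac n3$ vertices are active.
Apply McDiarmid's inequality and a union bound.
With probability $1-o(1)$, for every $k$, the fraction $f_k$ of active vertices that are unmatched before the mixed round with $b_k$ is at most $e^{-k/n}+o(1)$.

Let $\ell$ be the threshold of this round.
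Vertex $b_k$ receives $\ell$, and the active vertices share $1-\ell$ equally.
Given the past, $b_k$ is not selected with probability:
\[
\frac{(1-\ell)f_k}{\ell+(1-\ell)f_k}~.
\]
This is increasing in $f_k$, and is at most $\phi(\frac kn)+o(1)$ when the above bound on $f_k$ holds.
Vertex $b_k$ has no other neighbor before Stage 3.
By Azuma's inequality and a union bound, with probability $1-o(1)$, the number of unselected vertices in every suffix $b_k,\dots,b_{2n/3}$ exceeds the sum of these conditional probabilities by at most $n^{2/3}$.
\qed

\section{Optimality under Small Allocations}
\label{sec:small}

This section shows that some large allocations, such as those in the mixed rounds above, are necessary for the algorithm to be suboptimal.
We say that an instance is \emph{$\epsilon$-small} if $x_{ij}\le\epsilon$ whenever $y_j^{i-1}<1$.

\begin{theorem}
\label{thm:small}
For any $0<\delta<\frac13$, there is $\epsilon>0$ such that \bswor is $(1-3\delta)(1-\frac1e)$-competitive on $\epsilon$-small instances.
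\end{theorem}

The ratio $1-\frac1e$ cannot be improved, because the upper triangular instances of Karp et al.~\cite{KVV} on $n$ vertices per side are $O(\frac1n)$-small.

\subsection{Proof of Theorem~\ref{thm:small}}

The key step is that the rounding is almost lossless at levels bounded away from $1$.

\begin{lemma}
\label{lem:lossless}
Consider an $\epsilon$-small instance with $\epsilon\le\delta^2/5$.
If $y_j^i\le1-\delta$, then:
\[
\Pr[j\in U^i]\le1-y_j^i+12\sqrt\epsilon\;\delta^{-2}e^{2/\delta^2}~.
\]
\end{lemma}

Choose $\epsilon\le\delta^2/5$ so that the error term is at most $\delta^2$.
We claim that every $j$ is matched with probability at least $(1-3\delta)\min\{y_j,1\}$.

If $y_j<\delta$, we use that round $i$ selects an unmatched $j$ with probability at least $x_{ij}$.
So $j$ is matched with probability at least $1-e^{-y_j}\ge(1-\delta)y_j$.

If $\delta\le y_j\le1-\delta$, Lemma~\ref{lem:lossless} gives probability at least $y_j-\delta^2\ge(1-\delta)y_j$.

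If $y_j>1-\delta$, consider the last round after which the level of $j$ is at most $1-\delta$.
The level is then at least $1-\delta-\epsilon$, and Lemma~\ref{lem:lossless} gives probability at least $1-\delta-\epsilon-\delta^2\ge1-3\delta$.

Finally, apply Lemma~\ref{lem:balance} with $m$ equal to the indicator of $[0,1)$.
It gives $\sum_j\min\{y_j,1\}\ge(1-\frac1e)\,\opt$.
\qed

\subsection{Proof of Lemma~\ref{lem:lossless}}

\paragraph{Exponential Clocks.}
Give each offline vertex $j$ an independent exponential variable $T_j$ of mean $1$, and a clock $s_j$ that starts from $0$.
In round $t$, advance the clock of each unmatched $j$ at speed $x_{tj}$ until one of them reaches its $T_j$, and match that vertex.
Let the \emph{history} record the durations and outcomes of past rounds.
Given the history, the residuals $T_j-s_j$ of the unmatched vertices are independent exponential variables of mean $1$.
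Hence this procedure implements \bswor.

Let $Z_t=\sum_{k\in U^{t-1}}x_{tk}$.
If $Z_t>0$, round $t$ has duration $E_t/Z_t$, where $E_t$ is exponential of mean $1$ and independent of the history before round $t$.
If $Z_t=0$, let $E_t$ be a fresh exponential variable of mean $1$.

Let $h(y)=-\ln(1-y)$.
Whenever $y_j^i\le1-\delta$, define:
\[
\lambda_j^i=\Pr\big[\,j\in U^i\text{ and }T_j\le h(y_j^i)\,\big]~.
\]
Since $\Pr[T_j>h(y)]=1-y$, we have $\Pr[j\in U^i]\le1-y_j^i+\lambda_j^i$.
It suffices to prove by induction on $i$ that:
\begin{equation}
\label{eqn:induction}
\lambda_j^i\le\Lambda\,e^{2y_j^i/\delta^2}~,\qquad\text{where }\Lambda=12\sqrt\epsilon\;\delta^{-2}~.
\end{equation}
The base case is $\lambda_j^0=0$.
For the inductive step, write $y=y_j^i$.
Below, sums over $t$ range over rounds $t\le i$ with $x_{tj}>0$.
For such a round, let $c_t=1-\bar y_t\ge\delta$.
All allocations in these rounds are at most $\epsilon$.

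\paragraph{A Clock Falls Behind Only in Crowded Rounds.}
By memorylessness, $\lambda_j^i$ is at most the expectation of $\mathbf 1[j\in U^i]\,(h(y)-s_j)^+$, where $s_j$ is the clock after round $i$.
If $j\in U^i$, then $s_j=\sum_tx_{tj}E_t/Z_t$.
We also have:
\[
\frac1{Z_t}\ge\frac1{c_t}-\frac{(Z_t-c_t)^+}{\delta^2}~,\qquad h(y)\le\sum_t\frac{x_{tj}}{c_t}~,
\]
where the second inequality holds because $h'(y)=\frac1{1-y}$ is increasing.
Thus, on the event $j\in U^i$:
\[
h(y)-s_j\le\sum_t\frac{x_{tj}(1-E_t)}{c_t}+\frac1{\delta^2}\sum_tx_{tj}E_t\,(Z_t-c_t)^+~.
\]
The first sum has mean $0$ and variance at most $\epsilon/\delta^2$.
In the second sum, $E_t$ is independent of $Z_t$.
Therefore:
\begin{equation}
\label{eqn:behind}
\lambda_j^i\le\frac{\sqrt\epsilon}\delta+\frac1{\delta^2}\sum_tx_{tj}\,\E\,(Z_t-c_t)^+~.
\end{equation}

\paragraph{A Round Is Crowded Only If Clocks Are Behind.}
We have:
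\[
Z_t\le\sum_kx_{tk}\,\mathbf 1\big[T_k>h(y_k^{t-1})\big]+\sum_kx_{tk}\,\mathbf 1\big[k\in U^{t-1}\text{ and }T_k\le h(y_k^{t-1})\big]~.
\]
The first sum has independent terms.
Its mean is $\sum_kx_{tk}(c_t+x_{tk})\le c_t+\epsilon$, and its variance is at most $\epsilon$.
By the inductive hypothesis, the second sum has mean at most $\Lambda e^{2\bar y_t/\delta^2}$.
Hence:
\[
\E\,(Z_t-c_t)^+\le2\sqrt\epsilon+\Lambda e^{2\bar y_t/\delta^2}~.
\]
Moreover, $x_{tj}\le\epsilon\le\delta^2/5$ implies:
\[
\sum_tx_{tj}e^{2\bar y_t/\delta^2}\le e^{2\epsilon/\delta^2}\int_0^ye^{2s/\delta^2}\,ds\le\frac32\cdot\frac{\delta^2}2\,e^{2y/\delta^2}~.
\]
Substituting both bounds into Eqn.~\eqref{eqn:behind} gives:
\[
\lambda_j^i\le3\sqrt\epsilon\;\delta^{-2}+\tfrac34\Lambda\,e^{2y/\delta^2}\le\Lambda\,e^{2y/\delta^2}~.
\]
This proves Eqn.~\eqref{eqn:induction}.
\qed

\section{Discussion}

We end with (1) what these results say about reweighting, and (2) what they leave unresolved.

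Huang et al.~\cite{HLLS} asked whether the reweighting used in online correlated selection is needed for online matching.
If the goal is the optimal ratio, the answer depends on the size of the allocations.
When they are small, the plain sampling rule loses a vanishing amount.
When they can be large, it must be changed.
Their example of a vertex that keeps losing to fresh competitors is harmless in isolation, as they observed.
Theorem~\ref{thm:upper} shows that the same effect is harmful once the winners and losers are later treated differently.

Our results concern one algorithm.
They do not improve the best ratio for Online Bipartite Matching, which \ranking already attains, and they give no new bound for edge weights or budgets.
They also fall short of determining the ratio of \bswor.
The interval $[0.55,0.625]$ still contains the $0.593$ guarantee of \bocs, so the worst-case comparison of these two algorithms remains open.
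Our lower bound gives no credit to a vertex that gets ahead of the reference curve, and recovering part of that credit is a natural next step.
We also do not know whether some reweighting that depends only on the levels makes sampling without replacement exactly $(1-\frac1e)$-competitive.

\end{document}
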